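# A short proof that Cantor Julia sets carry no invariant line fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yin and Zhai proved that a rational map whose Julia set is a Cantor set carries no invariant line field on its Julia set. We give a short proof from textbook facts. It follows the orbit of a single Lebesgue point through a nest of second-return domains. It needs no tableaux, no classification of critical points by recurrence, no enhanced nest and no bounds on the shapes of puzzle pieces. The a priori bounds that it uses are proved in full.

## 1. Introduction

Let $f$ be a rational map of degree $d\ge2$, with Julia set $J$ and Fatou set $\Omega$. For a holomorphic map $g$, write $g^*\mu=(\mu\circ g)\,\overline{g'}/g'$. An *invariant line field on $J$* is a measurable Beltrami coefficient $\mu$ such that $f^*\mu=\mu$ almost everywhere, $|\mu|=1$ on a subset of $J$ of positive area, and $\mu=0$ elsewhere.

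**Theorem** (Yin–Zhai [YZ]). *If $J$ is a Cantor set, then $f$ carries no invariant line field on $J$.*

There is no restriction on the number, order or recurrence of the critical points, and a parabolic point is allowed.

### Previous proofs

The proof in [YZ] uses Branner–Hubbard tableaux [BH] to sort the critical points by type of recurrence. Around a persistently recurrent critical point it takes the enhanced nest of Kozlovski, Shen and van Strien [KSS]. It imports modulus bounds for this nest from Qiu and Yin [QY] (see also [KvS]), which rest on the Covering Lemma of Kahn and Lyubich [KL1]. It then bounds the shapes of the pieces and applies a criterion of Shen [Sh]. A separate argument shows that the remaining points form a null set.

The nest was streamlined in [PQRTY], and the theory is presented for box mappings in [CDKvS]. The recent extension to simple parabolic maps [GGP] still uses the enhanced nest, shape bounds and Shen's criterion. On the analytic side, Drach [Dr], inspired by the hyperbolic area method of Ye [Ye], has given a short proof of the Covering Lemma. The simplest proof of the Theorem that I know from the literature is the route above with Drach's proof inserted.

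### What is new

The statement is not new. The contribution is a replacement for the dynamical part of its proof.

1. **A simpler nest.** Each piece is a second-return domain of the previous one, chosen so that the two returns use different return domains (Lemma 4). This alone makes return times double, which suffices for a priori bounds (Proposition 5). The nest need not surround a critical point, and no annulus has to avoid the postcritical set.
2. **No cases by recurrence.** We use one fact about a Lebesgue point of the line field: it lies in only finitely many pullbacks of bounded degree of any given piece. The attracting and parabolic cases are also handled together.
3. **No shape estimates.** Taking the last pullback of degree below a fixed threshold produces a limiting Blaschke product of degree at least three (Section 7). A winding number count shows that a line field permits degree at most two.

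Several ingredients are borrowed, although all are proved here. Lemma 1 is a variant of the Covering Lemma, and its proof by hyperbolic area and Dirichlet energy is essentially Drach's. The way it is applied in Proposition 5 follows the scheme of [KL2], [QY] and [KvS]. Lemma 2 is standard. Blowing up a line field and playing the limit against critical points is an idea of McMullen [Mc] and Shen [Sh]. The choice of a last pullback is modelled on the last successor of [KSS].

### Background facts

Besides standard real and complex analysis, we use the following.

* If $J$ is a compact totally disconnected subset of the sphere, its complement is connected. Moreover, every point of the sphere lies in arbitrarily small Jordan domains whose boundaries miss $J$.
* An invariant Fatou component is an attracting basin, a parabolic basin or a rotation domain [Mi, §16].
* An orbit that converges to a parabolic fixed point without landing on it lies in the Fatou set [Mi, §10].

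A *disc* means a bounded simply connected domain in $\mathbb C$. A proper holomorphic map of degree $D$ between discs becomes a Blaschke product after uniformization, and it has $D-1$ critical points. Critical points and zeros are counted with multiplicity.

## 2. Capacity

This section involves no dynamics. For a disc $U$, let $\rho_U|dz|$ be its hyperbolic metric of curvature $-1$, and let $\operatorname{area}_U$ be hyperbolic area. For an open set $A\subset U$, put
$$
\operatorname{cap}(A,U)=\inf\Big\{\int|\nabla u|^2\ :\ u\in C_c^\infty(U),\ u=1\text{ on }A\Big\}.
$$
This is finite exactly when $A\Subset U$. For nested Jordan domains it is the reciprocal of the modulus of $U\setminus\overline A$. It is conformally invariant, increasing in $A$ and decreasing in $U$. By truncation and mollification, compactly supported Lipschitz functions give the same infimum.

**(C1)** *If $F:U\to V$ is a proper holomorphic map of degree $D$, then $\operatorname{cap}(A,U)\le D\operatorname{cap}(F(A),V)$.*

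Indeed, composing a test function with $F$ multiplies its energy by $D$.

**(C2)** *If $L_0\supset\dots\supset L_N$ are discs and $\operatorname{cap}(L_{j+1},L_j)\le M$ for all $j$, then $\operatorname{cap}(L_N,L_0)\le M/N$.*

Average the $N$ test functions. Their gradients vanish outside the disjoint sets $L_j\setminus L_{j+1}$.

**(C3)** $\operatorname{area}_U(A)\le4\operatorname{cap}(A,U)$.

Map $U$ to the upper half-plane and apply Hardy's inequality $\int_0^\infty u^2y^{-2}\,dy\le4\int_0^\infty u_y^2\,dy$ on each vertical line.

**(C4)** *If $A\subset\mathbb D$ is connected and contains $0$ and $a\neq0$, then $\operatorname{cap}(A,\mathbb D)\ge\frac1{2\pi}\log\frac1{1-|a|}$.*

For $1-|a|<r<1$, the circle of radius $r$ about $a/|a|$ meets both $A$ and $\mathbb C\setminus\mathbb D$. By Cauchy–Schwarz, the integral of $|\nabla u|^2$ over this circle is at least $1/(2\pi r)$. Now integrate in $r$.

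In the next lemma, the point is that the global degree $D$ does not multiply $\operatorname{cap}(F(R),V)$.

**Lemma 1.** *There is an absolute constant $C_0$ with the following property. Let $A\subset R\subset U$ and $V$ be discs. Let $F:U\to V$ be a proper holomorphic map of degree $D$ which is at most $k$-to-one on $R$. Then*
$$
\operatorname{cap}(A,U)\le C_0\Big(1+\sqrt{\operatorname{cap}(A,R)\,\big(k\operatorname{cap}(F(R),V)+D\big)}\Big).
$$

*Proof.* We may assume that the right side is finite, that $U=V=\mathbb D$, and that $F$ is a Blaschke product. Write $\rho=\rho_{\mathbb D}=2/(1-|z|^2)$.

*The area of $R$.* Since $F'\neq0$ on the unit circle, the function
$$
v=\log\frac{1-|F|^2}{1-|z|^2}
$$
extends smoothly to a neighbourhood of $\overline{\mathbb D}$. In $\mathbb D$ we have
$$
\Delta v=\rho^2-(\rho\circ F)^2|F'|^2,
$$
which is nonnegative by the Schwarz–Pick lemma. Near the unit circle, the symmetry of $F$ gives $v(1/\bar z)=v(z)-2\log|F(z)/z|$. Differentiating radially gives $\partial_rv=|F'|-1$ on the circle. Hence $\int_{\mathbb D}\Delta v=2\pi(D-1)$ by Green's formula. Using (C3), we obtain
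$$
\operatorname{area}_U(R)\le k\operatorname{area}_V(F(R))+2\pi(D-1)\le 2\pi\big(k\operatorname{cap}(F(R),V)+D\big).\tag{1}
$$

*A short curve around $A$.* Take a test function $u$ for $(A,R)$ with energy at most $2\operatorname{cap}(A,R)$. By the coarea formula and Cauchy–Schwarz, the hyperbolic lengths of its level sets satisfy
$$
\int_0^1\operatorname{length}_U\{u=t\}\,dt\le\int_R\rho\,|\nabla u|\le\ell:=\sqrt{2\operatorname{cap}(A,R)\operatorname{area}_U(R)}.
$$
By Sard's theorem, some regular level $t\in(0,1)$ has length at most $\ell$. Let $\gamma$ be the outer boundary of the component of $\{u>t\}$ containing $A$. It is a Jordan curve that encloses $A$ and has length at most $\ell$.

*A test function for $(A,U)$.* Take the function equal to $1$ inside $\gamma$ and to $\max\{0,1-\operatorname{dist}_U(\cdot,\gamma)\}$ outside. Its energy is at most the hyperbolic area of the $1$-neighbourhood of $\gamma$. This neighbourhood is covered by at most $\ell+1$ hyperbolic balls of radius $2$. So $\operatorname{cap}(A,U)\le C(\ell+1)$ for an absolute constant $C$, and (1) finishes the proof. ∎

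## 3. Pieces

From now on, assume that $J$ is a Cantor set and, for a contradiction, that $\mu$ is an invariant line field on $J$.

The Fatou set $\Omega$ is connected. It is not a rotation domain, because $f:\Omega\to\Omega$ has degree $d\geq 2$. So the iterates converge locally uniformly on $\Omega$ to an attracting or parabolic fixed point. We conjugate $f$ so that this point is $\infty$.

Only countably many points have finite forward orbit. We can therefore **fix a point $x\in J\cap\mathbb C$ with infinite forward orbit such that**
$$
|\mu(x)|=1,\qquad \lim_{r\to0}\frac1{r^2}\int_{|z-x|<r}|\mu(z)-\mu(x)|=0.\tag{2}
$$
Let $\omega\subset J$ be the set of limit points of its orbit, so that $f(\omega)\subset\omega$. The orbit is infinite and lies in $J$, so it does not converge to $\infty$. Choose $y\in\omega\cap\mathbb C$.

Let $S$ consist of $y$, $\infty$ and the critical values of $f$. Around the points $s\in S$, choose Jordan domains $D_s$ with disjoint closures and with boundaries in $\Omega$, such that $D_s\cap\omega=\emptyset$ whenever $s\notin\omega$. Choose a continuum $\Gamma\subset\Omega$ containing all the curves $\partial D_s$ and some pair of points $z,f(z)$. Then
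$$
K=\{\infty\}\cup\bigcup_{n\ge0}f^n(\Gamma)
$$
is a continuum with $f(K)\subset K$ and $K\setminus\{\infty\}\subset\Omega$.

Let $Q$ be the component of $\hat{\mathbb C}\setminus K$ containing $y$. It lies in $D_y$, so it is bounded and $\partial Q\subset\Omega$. A **piece of depth $n$** is a component of $f^{-n}(Q)$. There are finitely many pieces of each depth, and $f$ maps a piece of depth $n\ge1$ properly onto a piece of depth $n-1$. Pieces have three further properties.

* **(P1)** Every piece $P$ is a disc, and $P\cap J$ is compact and nonempty. If two pieces meet, the deeper one is contained in the other.
* **(P2)** Pieces of large depth avoid any given compact subset of $\Omega$. Their spherical diameters tend uniformly to $0$ as the depth tends to infinity.
* **(P3)** If a piece meets $\omega$, then every critical value of $f$ in that piece belongs to $\omega$.

To check these, note that the open sets $W_n=\hat{\mathbb C}\setminus f^{-n}(K)$ decrease, and that a piece of depth $n$ is a component of $W_n$. This gives the nesting.

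A component of $W_n$ containing $s\in S$ lies in $D_s$. This gives (P3), and it shows that each component contains at most one critical value. The components of $W_0$ are simply connected because $K$ is connected. A connected finite cover of a simply connected domain, branched over at most one point, is simply connected. By induction, the components of every $W_n$ are simply connected.

The closure of a piece of depth $n$ lies in $f^{-n}(\overline Q)\subset\mathbb C$, and its boundary lies in $f^{-n}(\partial Q)\subset\Omega$. The piece also contains a preimage of $y$. This proves (P1).

The first part of (P2) holds because $f^n\to\infty$ on $\Omega$ and $Q$ is bounded. For the second, cover $J$ by finitely many small Jordan domains with boundaries in $\Omega$. A deep piece meets one of them and misses its boundary, so it lies inside it.

By (P2), a piece has only one depth. Otherwise $f^j(Q)=Q$ for some $j\geq 1$, and $Q$ would lie in arbitrarily deep pieces.

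### Pullbacks and returns

A **pullback of time $t\ge0$** of a piece $I$ is a component $P$ of $f^{-t}(I)$. Its **degree** is the degree of $f^t:P\to I$. By (P1), each $f^i(P)$ with $0\le i\le t$ is contained in $I$ or disjoint from $I$. So up to time $t$, all points of $P$ visit $I$ at the same times.

Put $\delta=2^{2d-2}$.

**Lemma 2.** *Let $t$ be the least positive integer with $f^t(z)\in I$. Then the pullback $P\ni z$ of $I$ of time $t$ has degree at most $\delta$.*

*Proof.* The pieces $P_i=f^i(P)$, $0\le i<t$, are disjoint. Otherwise $P_i\subset P_j$ for some $i<j<t$, and $z$ would visit $I$ at the earlier positive time $t-j+i$. If $P_i$ contains $c_i$ critical points of $f$, then $f|_{P_i}$ has degree $1+c_i\le2^{c_i}$. Finally, $\sum c_i\le2d-2$. ∎

Let $z\in I$. The pullback of $I$ containing $z$ whose time is the first return time of $z$ is called a **return domain** of $I$. Using the second return time instead gives a **second-return domain**. We record three immediate consequences.

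* Distinct return domains are disjoint.
* A pullback of $I$ of positive time that lies in $I$ lies in a return domain.
* A second-return domain lies in a return domain, and the first return map sends it onto a return domain. So its degree is at most $\delta^2$.

## 4. What the line field forbids

**Lemma 3.** *Let $U_n\ni x$ be pieces whose depths tend to infinity. Suppose that $U_n$ is a pullback of a piece $V_n$, and that the corresponding iterates $F_n:U_n\to V_n$ have uniformly bounded degree. Then each of the following is impossible.*

*(a) All the $V_n$ are the same piece $V$.*

*(b) There are pieces $A_n$ with $x\in A_n\subset U_n$, $\ \deg(F_n|_{A_n})\ge3$ and $\sup_n\operatorname{cap}(A_n,U_n)<\infty$.*

*Proof.* Take Riemann maps $\varphi_n:(\mathbb D,0)\to(U_n,x)$ and $\psi_n:(\mathbb D,0)\to(V_n,F_n(x))$, with $\lambda_n=\varphi_n'(0)>0$. Write $\varphi_n=x+\lambda_nh_n$. By (P2), $\lambda_n\to0$. The maps $B_n=\psi_n^{-1}\circ F_n\circ\varphi_n$ are Blaschke products of bounded degree that vanish at $0$.

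Normalized univalent functions form a compact family. So, after passing to a subsequence, $h_n\to h$ locally uniformly with $h$ univalent. We may also assume that the zeros of $B_n$ converge in $\overline{\mathbb D}$ and that $B_n\to B$ locally uniformly. Here $B$ is a Blaschke product of some degree $m\ge1$, whose zeros are those limits that lie in $\mathbb D$. Let $\mathbb D'$ be $\mathbb D$ minus the critical values of $B$.

We first find the limit of $\nu_n=\psi_n^*\mu$. Let $E\subset\mathbb D'$ be a closed round disc, and let $\beta$ be any branch of $B^{-1}$ near $E$. For large $n$ there are branches $\beta_n$ of $B_n^{-1}$ converging to $\beta$ near $E$. Put $g_n=h_n\circ\beta_n$ and $g=h\circ\beta$. Since $\psi_n=F_n\circ\varphi_n\circ\beta_n$ and $F_n^*\mu=\mu$, we have
$$
\nu_n=\mu(x+\lambda_ng_n)\,\overline{g_n'}/g_n'\quad\text{a.e. on }E.
$$
On $E$, the maps $g_n$ are univalent and uniformly bounded, and $|g_n'|$ is bounded below. So (2) and a change of variables give
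$$
\nu_n\to\mu(x)\,\overline{g'}/g'\quad\text{in }L^1(E).
$$
The functions $\nu_n$ do not depend on the branch $\beta$, so neither does the limit. Thus $\nu_n$ converges in $L^1_{\rm loc}(\mathbb D')$ to a continuous function $\nu$ with $|\nu|=1$, and
$$
\nu\circ B=\mu(x)\,\chi/\overline\chi\quad\text{on }B^{-1}(\mathbb D'),\qquad\text{where }\chi=B'/h'.\tag{3}
$$

*Suppose that (a) holds.* The points $\psi_n(0)$ lie in the compact set $V\cap J$. So a subsequence of $\psi_n$ converges to a Riemann map $\psi$ of $V$. Since $J$ is nowhere dense, we can choose $E$ with $\psi(E)\subset\Omega$. Then $\nu_n=0$ on $E$ for large $n$ in the subsequence. This contradicts $|\nu|=1$.

*Suppose that (b) holds.* By (C4), the sets $\varphi_n^{-1}(A_n)$ lie in a fixed compact subset of $\mathbb D$. Each contains at least three zeros of $B_n$. Hence $m\ge3$.

Let $b$ be a critical value of $B$, and let $\kappa\in\mathbb Z$ be the winding number of $\nu$ along a small circle about $b$. Let $a$ be any preimage of $b$, with local degree $e$. The function $\chi$ vanishes to order $e-1$ at $a$. Comparing winding numbers about $a$ in (3) gives
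$$
e\kappa=2(e-1),\qquad\text{that is,}\qquad e\,(2-\kappa)=2.
$$
So all preimages of $b$ have the same local degree, and it is at most $2$. Since $b$ is a critical value, it equals $2$.

Each critical value therefore accounts for exactly $m/2$ of the $m-1$ critical points of $B$. This is impossible, because $m/2<m-1<m$ when $m\ge3$. ∎

We will use part (a) in the following form.

> **(∗)** For every piece $I$ and every $D$, only finitely many pullbacks of $I$ of degree at most $D$ contain $x$.

The rest of the proof constructs the configuration forbidden by (b).

## 5. The nest

Call a piece $I$ **live** if it meets $\omega$. Since $I$ is open and $I\cap J$ is compact, this holds exactly when the orbit of $x$ visits $I$ infinitely often. The piece $Q$ is live.

**Lemma 4.** *Every live piece $I$ has a live second-return domain $I'$ that is disjoint from its image under the first return map to $I$.*

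*Proof.* Let $z_1,z_2,\dots$ be the successive points of $f(x),f^2(x),\dots$ that lie in $I$. Let $R_i$ be the return domain containing $z_i$.

Pull $R_i$ back to $x$ from the first positive time at which $x$ visits $R_i$. The result is a pullback of $I$ that contains $x$ and is deeper than $R_i$. By Lemma 2, applied twice, its degree is at most $\delta^2$. So by (∗) the depths of the $R_i$ are bounded. The return times of the $z_i$ are therefore bounded, and the $z_i$ lie in finitely many second-return domains.

Suppose that $R_i\ne R_{i+1}$ for infinitely many $i$. Then infinitely many of these $z_i$ lie in one second-return domain $I'$. For such an $i$, the piece $I'$ lies in $R_i$ and its image is $R_{i+1}$. So $I'$ is as required.

It remains to exclude the case that $R_i=R$ for all $i\ge i_0$. Let $g=f^t:R\to I$ be the return map, and let $X=\omega\cap I$. The set $X$ consists of the limit points of $(z_i)$, and $R\cap J$ is compact. So $X\subset R$ and $g(X)\subset X$. All the pieces $f^j(R)$, $0\le j\le t$, meet $\omega$. By (P3), every critical value of $g$ lies in $X$.

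Put $G_0=I$ and $G_{k+1}=g^{-1}(G_k)\subset R$. Each $G_k$ contains $X$. We claim that each $G_k$ is a single piece. If $G_k$ is a piece, then $G_{k+1}$ is a union of some number $r$ of pieces, which together contain all $\deg g-1$ critical points of $g$. On each of these pieces, the degree of $g$ is one more than the number of critical points. Summing gives $\deg g=r+\deg g-1$, so $r=1$.

By (P2), $\operatorname{diam}G_k\to0$. But every $G_k$ contains all the points $z_i$ with $i\ge i_0$, and these points are distinct. This is a contradiction. ∎

Put $I_0=Q$ and $I_{n+1}=I_n'$. Let $q_n$ be the time of $I_{n+1}$ as a pullback of $I_n$. A point of $I_{n+1}$ cannot return to $I_{n+1}$ before its second return to $I_n$, which occurs at time $q_n$. Also, $q_{n+1}$ is a sum of two return times to $I_{n+1}$. Thus:

* **(N1)** The map $f^{q_n}:I_{n+1}\to I_n$ has degree at most $\delta^2$.
* **(N2)** Every return time to $I_{n+1}$ is at least $q_n$, and $q_{n+1}\ge2q_n$.

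Define
$$
w_n=\sup\{\operatorname{cap}(R,I_n): R\text{ is a return domain of }I_n\}.
$$

This number is finite for large $n$. Indeed, let $Z\subset\Omega$ be a compact neighbourhood of $\partial Q$. The iterate that maps $I_n$ onto $Q$ sends each return domain of $I_n$ to a piece of depth at least $q_{n-1}$. For large $n$, (P2) puts all these pieces in $Q\setminus Z\Subset Q$. Then $w_n<\infty$ by (C1).

We discard finitely many $I_n$ and renumber, so that every $w_n$ is finite.

## 6. A priori bounds

**Proposition 5.** $\sup_nw_n<\infty$.

*Proof.* Fix an integer $N$ so large that $C_0\delta^{9/2}/\sqrt N\le1/4$. Let $n\ge N+1$, and put
$$
M=\max\{w_0,\dots,w_n\},\qquad p=n-1-N.
$$
Consider the map
$$
F=f^s:I_n\to I_p,\qquad s=q_p+\dots+q_{n-1}.
$$
By (N1) its degree is at most $\delta^{2N+2}$, and by (N2) we have $s\le2q_{n-1}$.

*Step 1. For every return domain $R$ of $I_n$, the degree of $F|_R$ is at most $\delta^3$, and $F(R)$ is a pullback of $I_{n-1}$.*

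Regard $R$ as a pullback of $I_{n-1}$. Its degree is at most $\delta\cdot\delta^2$. By (N2), its time is at least $q_{n-1}+q_{n-1}\ge s$. So the iterate $R\to I_{n-1}$ factors through $F|_R$, and both claims follow.

*Step 2. For every such $R$, we have $\operatorname{cap}(F(R),I_p)\le\delta M/N$.*

Pick $z\in F(R)$. By Step 1, its orbit visits $I_{n-1}$. For $p\le j\le n-1$, let $t_j\ge0$ be the least time with $f^{t_j}(z)\in I_j$, and let $L_j\ni z$ be the pullback of $I_j$ of time $t_j$. We have $0=t_p\le\dots\le t_{n-1}$, and $t_{n-1}$ is at most the time of $F(R)$ as a pullback of $I_{n-1}$. Comparing depths gives
$$
I_p=L_p\supset L_{p+1}\supset\dots\supset L_{n-1}\supset F(R).
$$
The map $f^{t_j}:L_j\to I_j$ has degree at most $\delta$: it is the identity if $t_j=0$, and otherwise Lemma 2 applies. For $j<n-1$, it sends $L_{j+1}$ to a pullback of $I_j$ of positive time $t_{j+1}-t_j+q_j$, and hence into a return domain of $I_j$. By (C1),
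$$
\operatorname{cap}(L_{j+1},L_j)\le\delta w_j\le\delta M.
$$
There are $N$ such pairs, so (C2) gives the claim.

*Step 3. A bound for second-return domains.*

Let $A$ be a second-return domain of $I_n$, and let $R$ be the return domain containing it. The return map $R\to I_n$ has degree at most $\delta$ and sends $A$ onto a return domain. So $\operatorname{cap}(A,R)\le\delta M$. Lemma 1, together with Steps 1 and 2, gives
$$
\operatorname{cap}(A,I_n)\le C_0\Big(1+\sqrt{\delta M\,\big(\delta^4M/N+\delta^{2N+2}\big)}\Big).\tag{4}
$$

*Step 4. The next level.*

Let $T$ be a return domain of $I_{n+1}$. Its time is at least $q_n$, so $f^{q_n}(T)\subset I_n$ is a pullback of $I_{n+1}$. Since $I_{n+1}$ is a second-return domain of $I_n$, the piece $f^{q_n}(T)$ has returned to $I_n$ at least twice by the time it is mapped onto $I_n$. It therefore lies in a second-return domain $A$ of $I_n$.

By (C1) and (N1), $\operatorname{cap}(T,I_{n+1})\le\delta^2\operatorname{cap}(A,I_n)$. Hence (4) yields
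$$
w_{n+1}\le C_0\delta^2+\frac{C_0\delta^{9/2}}{\sqrt N}\,M+C_0\delta^{N+7/2}\sqrt M\le\frac M2+C_1,
$$
where $C_1=C_0\delta^2+C_0^2\delta^{2N+7}$ does not depend on $n$. The last inequality uses the choice of $N$ and the bound $c\sqrt M\le M/4+c^2$.

By induction, every $w_n$ is at most $\max\{w_0,\dots,w_{N+1},2C_1\}$. ∎

## 7. Proof of the Theorem

Fix $n$. Let $t_1<t_2<\cdots$ be the positive times at which $x$ visits the live piece $I_n$. Let $P_j\ni x$ be the pullback of $I_n$ of time $t_j$.

By Lemma 2, $P_1$ has degree at most $\delta$. So by (∗) there is a **last** index $j$ for which $P_j$ has degree at most $2\delta$. Put
$$
U_n=P_j,\qquad A_n=P_{j+1},\qquad F_n=f^{t_j}:U_n\to I_n.
$$
Then $x\in A_n\subset U_n$, and $F_n(A_n)$ is a return domain of $I_n$. By (C1),
$$
\operatorname{cap}(A_n,U_n)\le2\delta\,w_n,
$$
which is bounded in $n$ by Proposition 5.

As pullbacks of $I_n$, the piece $A_n$ has degree greater than $2\delta$, while the return domain $F_n(A_n)$ has degree at most $\delta$. Degrees multiply, so
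$$
\deg(F_n|_{A_n})\ge3.
$$

Finally, $\deg F_n\le2\delta$, and $U_n$ is deeper than $I_n$, so the depth of $U_n$ tends to infinity. This is the configuration excluded by Lemma 3(b). Hence no invariant line field exists on $J$. ∎

The second theorem of [YZ] follows as it does there.

**Corollary.** *A structurally stable rational map with a Cantor Julia set is hyperbolic.*

*Proof.* McMullen and Sullivan [MS] show that the Teichmüller space of $f$ has dimension $n_{AC}+n_{HR}+n_{LF}-n_P$. The four terms count, respectively, the foliated equivalence classes of acyclic critical points in $\Omega$, the cycles of Herman rings, the ergodic line fields on $J$, and the parabolic cycles. They also show that a structurally stable map is quasiconformally conjugate to all nearby maps, so that this dimension is $2d-2$.

Here $n_{HR}=0$ because $\Omega$ is a basin, and $n_{LF}=0$ by the Theorem. Since $n_{AC}\le2d-2$, we get $n_P=0$ and $n_{AC}=2d-2$. So $\Omega$ is an attracting basin containing every critical point, and $f$ is hyperbolic. ∎
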